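\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Alb}{\mathbf{Alb}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\parref}[1]{\textbf{\ref{#1}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\CH}{CH}
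\DeclareMathOperator{\Div}{Div}

\title{The Clemens--Griffiths isogeny of a $q$-bic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng proved that the Albanese variety of the Fano surface of a smooth $q$-bic
threefold maps to the intermediate Jacobian by a purely inseparable isogeny,
and left open whether this is an isomorphism. This paper shows that it is an
isomorphism exactly when $q$ is $p$, $p^2$, or $8$. More precisely, the
Dieudonn\'e modules of both abelian varieties, and hence the degree of the
isogeny, are determined for every $q$ and in every odd dimension. In even
dimension, the same method proves the integral crystalline Tate conjecture and
decides when linear subspaces generate all cycles modulo numerical equivalence.
Finally, the Picard scheme of the Fano surface is shown to be smooth exactly
when $q$ is $p$ or $4$.
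\end{abstract}

\maketitle

\section*{Introduction}

Clemens and Griffiths \cite{CG} identified the intermediate Jacobian of a
complex cubic threefold with the Albanese variety of its surface of lines. In
characteristic $p$, the Fermat threefold of degree $q+1$, with $q$ a power of
$p$, also has a smooth surface of lines, and Cheng \cite{Thesis} obtained the
same identification up to a purely inseparable isogeny. Such an isogeny cannot
be detected on points or in $\ell$-adic cohomology. It measures whether lines
account for all families of curves on the threefold integrally at $p$. They do
for the first two powers of $p$, and from then on they almost never do.

\subsection*{Main results}
Let $\kk$ be an algebraically closed field of characteristic $p$, and let
$q = p^f$ with $f \geq 1$. A \emph{$q$-bic hypersurface} is one with an equation
$\sum a_{ij}x_i^qx_j = 0$. Every smooth one is projectively equivalent to a
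Fermat hypersurface of degree $q+1$.

Let $X$ be a smooth $q$-bic of dimension $2m+1$, and let $\FF$ be its Fano
scheme of $m$-planes. The \emph{intermediate Jacobian} $\Ab_X^{m+1}$ is the
target of the universal regular homomorphism from
$\CH^{m+1}(X)_{\mathrm{alg}}$ to an abelian variety. Here a homomorphism is
\emph{regular} if every family of cycles over a smooth projective variety
induces a morphism. By \cite[\S4.7]{Thesis} for $m=1$, and
\cite[Theorem C]{Fano} in general, $\Ab_X^{m+1}$ exists, and the universal
$m$-plane $\LL$ induces a purely inseparable isogeny
\[
\LL_* \colon \Alb_\FF \to \Ab_X^{m+1}
\]
of supersingular abelian varieties of dimension $\frac12 b_{2m+1}(X)$. The
Introduction of \cite{Thesis} leaves open whether $\LL_*$ is an isomorphism.

\begin{IntroTheorem}\label{thm-iso}
Let $X$ be a smooth $q$-bic hypersurface of dimension $2m+1 \geq 3$. Then
$\LL_*$ is an isomorphism if and only if either $q \in \{p,p^2\}$, or $q = 8$
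and $m = 1$.
\end{IntroTheorem}

This follows from a computation of both sides. Take $X$ to be the Fermat
hypersurface in $n$ variables, where $n = 2m+2$ or $n = 2m+3$. Its primitive
crystalline cohomology is a sum of eigenlines $H_a$ for the diagonal
automorphisms, indexed by
\[
A_n \coloneqq \Big\{a \in (\ZZ/(q+1))^n :
a_i \neq 0 \text{ for all } i, \text{ and } \sum\nolimits_i a_i = 0\Big\}.
\]
Write $\langle x\rangle$ for the fractional part of $x$, and
$x^+ \coloneqq \max(x,0)$. Set
\begin{gather*}
h_j(a) \coloneqq \sum_{i=1}^n \Big\langle \frac{p^ja_i}{q+1} \Big\rangle - 1,
\\
\lambda(a) \coloneqq \sum_{j=0}^{f-1} \big(m - h_j(a)\big)^+,
\qquad
\mu(a) \coloneqq \max_I \sum_{j \in I} \big(m-h_j(a)\big),
\end{gather*}
where $I$ ranges over the initial and the final segments of
$\{0,\ldots,f-1\}$, the empty one included. Finally, set
$\delta_n \coloneqq \sum_{a \in A_n}(\lambda(a) - \mu(a))$, and write $\Phi$ for
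the crystalline Frobenius.

\begin{IntroTheorem}\label{thm-dieudonne}
Let $n = 2m+3 \geq 5$. The covariant Dieudonn\'e modules of $\Alb_\FF$ and
$\Ab_X^{m+1}$ are, respectively, the lattices
\[
\bigoplus\nolimits_{a \in A_n} p^{\lambda(a)}H_a
\;\subseteq\;
\bigoplus\nolimits_{a \in A_n} p^{\mu(a)}H_a .
\]
The second is the largest sublattice of $\HH^{2m+1}_{\mathrm{cris}}(X/W)$ stable
under $p^{-m}\Phi$ and $p^{m+1}\Phi^{-1}$. In particular,
$\deg \LL_* = p^{\delta_n}$.
\end{IntroTheorem}

For example, the degree is $3^{450}$ for the threefold with $q = 27$. See
\parref{proof-AB} for the proofs of Theorems \parref{thm-iso} and
\parref{thm-dieudonne}. The lattice computations also apply in even dimension,
where they give:

\begin{IntroTheorem}\label{thm-even}
Let $X$ be a smooth $q$-bic hypersurface of dimension $2m \geq 2$. Algebraic
cycles span the $\ZZ_p$-module $\HH^{2m}_{\mathrm{cris}}(X/W)^{\Phi = p^m}$.
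The $m$-planes in $X$ generate a subgroup of index $p^{\delta_{2m+2}}$ in the
group of $m$-cycles modulo numerical equivalence. This index is $1$ if and only
if either $q \in \{p,p^2\}$, or $q \in \{8,16,32\}$ and $m = 1$.
\end{IntroTheorem}

See \parref{proof-C}. The last result concerns the Fano surface $S$ of a smooth
$q$-bic threefold. Its Picard scheme is smooth when $q = p$, by
\cite[\S4.7]{Thesis} and \cite[Theorem B]{Threefolds}. There is just one
further case.

\begin{IntroTheorem}\label{thm-picard}
The scheme $\Pic_S$ is smooth if and only if $q = p$ or $q = 4$. For every $q$,
\[
\dim_\kk \HH^1(S,\sO_S) \geq \frac{q^6}{480\,p^2},
\quad\text{whereas}\quad
\dim \Pic_S = \tfrac12 q(q-1)(q^2+1).
\]
If $q \notin \{p,4\}$, then $\Pic_\FF$ is nonreduced for every $m \geq 1$.
\end{IntroTheorem}

See \parref{pic-nonreduced} and \parref{pic-four}. Two matters are not settled
here: the exact value of $\dim_\kk\HH^1(S,\sO_S)$ in the nonreduced cases, and
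the smoothness of $\Pic_\FF$ when $m \geq 2$ and $q \in \{p,4\}$.

\subsection*{Comments on the literature}
\emph{Fano schemes.}
The closest earlier works are \cite{Thesis,Fano,Threefolds}. They construct the
isogeny $\LL_*$ without finding its degree, and they compute $\HH^1(S,\sO_S)$
for prime $q$. Their results on the geometry of $\FF$ are used throughout
Sections \parref{sec-albanese} and \parref{sec-picard}. Computer calculations in
\cite[\S4.6]{Thesis} had found excess cohomology on a singular degeneration of
$S$ for $q = 8$ and $q=9$, but not for $q = 4$. This is consistent with Theorem
\parref{thm-picard}.

\emph{Lattices of cycles.}
In even dimension, the lattice spanned by linear subspaces was studied by
Dummigan and Tiep \cite{DT} and by Shimada \cite{Shimada}, who showed that it
has full rank and $p$-power discriminant. Harashita \cite{Harashita} decomposes
it under the diagonal automorphisms and proves that it contains $q^m$ times
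every cycle. He records as open whether it contains every cycle. Theorem
\parref{thm-even} answers this question.

\emph{The Hermitian curve.}
The crystalline cohomology of the smooth $q$-bic curve was studied as an
integral representation by Haastert and Jantzen \cite{HJ}, Gross \cite{Gross},
and Dummigan \cite{Dummigan}. The threshold $f \leq 2$ already appears in the
last two works, in connection with a Tate--Shafarevich group. Proposition
\parref{rank-two} is a variant of known descriptions of lattices in cuspidal
representations of groups of rank one, see \cite{HJ} and \cite[\S5]{EGS}; a
direct proof is included. The bookkeeping by digits and carries is in the
spirit of Bardoe and Sin \cite{BS}. The passage from curves to higher dimension
uses the inductive structure of Shioda and Katsura \cite{SK}.

\subsection*{Outline}
Section \parref{sec-cohomology} describes the eigenlines $H_a$. Section
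\parref{sec-unitary} estimates the matrix entries of the unitary group with
respect to them. Section \parref{sec-lattices} computes the lattice generated by
cones and the lattice generated by all cycles. Section \parref{sec-albanese}
identifies these with the two Dieudonn\'e modules. Section \parref{sec-picard}
treats the Picard scheme.

\subsection*{Notation and conventions}
Let $W$ be the ring of Witt vectors of $\kk$, let $K$ be its fraction field, and
normalize the valuation by $\val(p) = 1$. For $Y$ smooth and projective,
$\HH^*(Y)$ denotes crystalline cohomology modulo torsion. Algebraic
correspondences act on it, see \cite{Gros}. One has $\HH^1(Y) = \HH^1(\Alb_Y)$,
see \cite[II.3.11]{Illusie}, so $\HH_1(Y) \coloneqq \HH^1(Y)^\vee$ is the
covariant Dieudonn\'e module of $\Alb_Y$.

Let $V = \kk^n$ with the form $\beta(u,v) = \sum u_i^qv_i$, and let
$X_n \subset \PP V$ be the associated Fermat hypersurface. It carries actions of
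the finite unitary group $G_n \coloneqq \mathrm{U}_n(q)$ and of its diagonal
subgroup $T_n \coloneqq \boldsymbol{\mu}_{q+1}^n$. Groups act on cohomology by
pushforward. Let $\phi \colon V \to V$ raise each coordinate to the power $q^2$.
A subspace is \emph{Hermitian} if it is stable under $\phi$. Always,
$m = \lfloor n/2 \rfloor - 1$.

\section{Crystalline cohomology of $q$-bics}\label{sec-cohomology}

This Section recalls the cohomology of Fermat hypersurfaces in an integral form,
and describes the numbers $h_j(a)$ in terms of digits.

\subsection{Eigenlines}\label{eigenlines}
Let $n \geq 2$, and let $H(n)$ be the primitive part of $\HH^{n-2}(X_n)$. The
hypersurface $X_n$ lifts to $W$ together with the action of $T_n$, a group of
order prime to $p$. So the usual decomposition holds integrally:
\[
H(n) = \bigoplus\nolimits_{a \in A_n} H_a .
\]
Here $H_a$ is free of rank $1$, and $T_n$ acts on it through the Teichm\"uller
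lift of $t \mapsto \prod t_i^{a_i}$. The group $T_n$ acts trivially on the rest
of the cohomology. Poincar\'e duality pairs $H_a$ perfectly with $H_{-a}$.

Call the sequence $(h_j(a))_{j \in \ZZ}$ the \emph{type} of $a$. It satisfies
$h_{j+f}(a) = n-2-h_j(a)$.

\begin{Lemma}\label{inductive}
Let $s,t \geq 2$. There are $(G_s \times G_t)$-equivariant algebraic
correspondences from $X_{s+1} \times X_{t+1}$ and from $X_s \times X_t$ to
$X_{s+t}$ with the following property. For $(a',a'') \in A_{s+t}$, with
$\alpha \coloneqq a'_1 + \cdots + a'_s$, they induce isomorphisms
\begin{align*}
H_{(a',-\alpha)} \otimes H_{(\alpha,a'')} &\cong H_{(a',a'')}
&& \text{if } \alpha \neq 0, \\
H_{a'} \otimes H_{a''} &\cong H_{(a',a'')}
&& \text{if } \alpha = 0.
\end{align*}
The second correspondence is the \emph{join}, which sends two points to the line
through them. Types add in the first case, and add up to the type of $(a',a'')$
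minus $1$ in the second.
\end{Lemma}

\begin{proof}
Let $Z$ be the blowup of $X_{s+1} \times X_{t+1}$ along $X_s \times X_t$. By
\cite[Theorem 1.7]{SK}, the quotient of $Z$ by $\boldsymbol{\mu}_{q+1}$, acting
diagonally on the two extra coordinates, is the blowup of $X_{s+t}$ along
$X_s \sqcup X_t$. The exceptional divisor of $Z$ maps to the family of joining
lines. All of this is equivariant for $G_s \times G_t$.

As $p \nmid q+1$, pushforward identifies the invariants in $\HH^*(Z)$ with the
cohomology of the quotient. Apply the blowup formula on both sides and take the
$(a',a'')$-eigenspace. The centres $X_s$ and $X_t$ do not contribute, since $T_t$
acts trivially on the cohomology of the first and $T_s$ on that of the second.
This gives the isomorphisms. The statement on types is immediate from the
definition of $h_j$.
\end{proof}

\subsection{Frobenius and cones}\label{cones}
For all $a \in A_n$,
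\begin{equation}\label{frobenius}
\Phi(H_a) = p^{h_0(a)}H_{pa}.
\end{equation}
This is clear for $n = 2$. For $n = 3$, the exponent is $0$ or $1$, and it is $1$
exactly when $H_a/p \subset \HH^1_{\mathrm{dR}}(X_3)$ consists of regular
differentials. This happens exactly when $h_0(a) = 1$. The general case follows
by induction from \parref{inductive}.

Fix a point of $X_2$. Its class projects to a generator of every $H_{(b,-b)}$.
The join with this point is the \emph{cone} correspondence
\[
\kappa \colon H(n) \to H(n+2).
\]
By \parref{inductive}, it sends a generator of $H_a$ to a sum of generators of
the lines $H_{(a,b,-b)}$ with $b \neq 0$. By duality, its transpose maps
$H_{(a,b,-b)}$ onto $H_a$.

\subsection{Digits}\label{digits}
For $1 \leq z \leq q$, expand $z/(q+1) = 0.d_0d_1d_2\ldots$ in base $p$. The
identity
\[
\frac{z}{q+1} = \frac{(z-1)q + (q-z)}{q^2-1}
\]
shows that $d_{j+f} = p-1-d_j$, and that $d_0,\ldots,d_{f-1}$ are the digits of
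$z-1$. So any $f$ consecutive digits may be prescribed freely, and they
determine $z$. View a tuple of $n$ nonzero residues modulo $q+1$ as the array of
digits with one row for each coordinate. Let $\sigma_j$ be the sum of its $j$-th
column.

\begin{Lemma}\label{types}
Let $(k_j)_{j \in \ZZ}$ be integers with $k_{j+f} = n-k_j$. A tuple of nonzero
residues lies in $A_n$ and has type $(k_j-1)_j$ if and only if
$\sigma_j = pk_j - k_{j+1}$ for all $j$. Hence this type occurs if and only if
\[
0 \leq pk_j - k_{j+1} \leq n(p-1) \quad\text{for all } j.
\]
In particular, every element of $\{0,1\}^f$ equals $(h_0(b),\ldots,h_{f-1}(b))$
for some $b \in A_3$.
\end{Lemma}

\begin{proof}
The sums $k_j' \coloneqq \sum_i \langle p^ja_i/(q+1)\rangle$ satisfy
$pk_j' - k_{j+1}' = \sigma_j$, and this recursion has only one periodic
solution. This proves the first statement. Replacing $j$ by $j+f$ replaces each
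side of $\sigma_j = pk_j - k_{j+1}$ by $n(p-1)$ minus itself, so the second
statement follows from \parref{digits}. For $n = 3$ and $k_j \in \{1,2\}$, the
inequalities always hold.
\end{proof}

\section{Action of the unitary group}\label{sec-unitary}

The lattices to be computed are stable under $G_n$. This Section shows that the
valuations of the matrix entries of $G_n$ are governed by types. The main
computation, \parref{rank-two}, takes place on a curve.

\subsection{Exponents}\label{exponents}
For a subgroup $\Gamma \subseteq G_n$ and $a,b \in A_n$, let $e_\Gamma(a,b)$ be
the least valuation of the component $H_a \to H_b$ of an element of $\Gamma$.
Write $e \coloneqq e_{G_n}$. The projectors onto the $H_a$ lie in $W[T_n]$.
Therefore $e$ satisfies the triangle inequality, and the $G_n$-stable submodules
of $H(n)$ are exactly the sums $\bigoplus p^{c(a)}H_a$, with
$0 \leq c(a) \leq \infty$, such that
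\[
c(b) \leq c(a) + e(a,b) \quad\text{for all } a,b \in A_n.
\]
The function $e$ will be compared with
\[
\rho(a,b) \coloneqq \sum\nolimits_{j=0}^{f-1}\big(h_j(a) - h_j(b)\big)^+ .
\]
Set $\|a-b\| \coloneqq \rho(a,b) + \rho(b,a)$.

\begin{Lemma}\label{symmetry}
$e_\Gamma(a,b) + \rho(b,a) = e_\Gamma(b,a) + \rho(a,b)$.
\end{Lemma}

\begin{proof}
Write $g_{b,a}$ for the component $H_a \to H_b$ of $g$, and put
$|a| \coloneqq \sum_{j=0}^{f-1}h_j(a)$. By \eqref{frobenius},
$\Phi^f(H_a) = p^{|a|}H_{-a}$. As $g$ commutes with $\Phi^f$ and preserves the
Poincar\'e pairing,
\[
\val(g_{b,a}) + |b| = |a| + \val(g_{-b,-a}) = |a| + \val((g^{-1})_{a,b}).
\]
Take the minimum over $g \in \Gamma$, and use $|a|-|b| = \rho(a,b) - \rho(b,a)$.
\end{proof}

\begin{Proposition}\label{rank-two}
Let $G_2$ act on the first two coordinates of $X_3$, and let $a,b \in A_3$
satisfy $a_3 = b_3$. Then $e_{G_2}(a,b) \geq \rho(a,b)$, with equality if
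$\|a-b\| \leq 1$.
\end{Proposition}

\begin{proof}
If $q = 2$ then $a = b$, so assume $q > 2$. By \parref{symmetry}, it suffices to
show that
\begin{equation}\label{round-trip}
e_{G_2}(a,b) + e_{G_2}(b,a) \geq \|a-b\|,
\quad\text{with equality if } \|a-b\| \leq 1.
\end{equation}
Let $O$ be the ring of integers of a sufficiently large finite extension of $K$,
and let $R$ be the image of $O[G_2]$ in the endomorphisms of $H(3) \otimes O$.
The plan is to prove \eqref{round-trip} for the eigenlines of a different
maximal torus, and then to conjugate inside $R$.

\smallskip
\textbf{Step 1.}
The Weil representation of $G_2$ has character
$g \mapsto (-q)^{\dim\ker(g-1)}$, see \cite{Gerardin}. The Lefschetz fixed point
formula on $X_3$ identifies $H(3) \otimes O[1/p]$ with the sum of its eigenspaces
for the nontrivial characters of the centre.

In a hyperbolic basis, $G_2$ is generated by the torus
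$T' = \{\operatorname{diag}(t,t^{-q}) : t \in \FF_{q^2}^\times\}$, unipotent
elements $u_c$ for $c \in \FF_q$, and a Weyl element $w$. Fix a nontrivial
additive character $\psi$ of $\FF_q$. The Weil representation is realized on
functions $\chi$ on $\FF_{q^2}$ by the classical formulas
\[
(t\chi)(x) = \chi(tx), \quad
(u_c\chi)(x) = \psi(cx^{q+1})\chi(x), \quad
(w\chi)(x) = -\frac1q\sum\nolimits_y \psi(x^qy+xy^q)\chi(y).
\]
Let $\tau$ be the Teichm\"uller character, extended by zero. The part
corresponding to $H(3)$ has as a basis the $\tau^i$ with $i \in \ZZ/(q^2-1)$ not
divisible by $q+1$. Set
\[
x_j(i) \coloneqq \Big\langle \frac{p^ji}{q^2-1} \Big\rangle, \quad
s(i) \coloneqq \sum_{j=0}^{2f-1}x_j(i), \quad
\xi_j(i) \coloneqq x_j(i) - x_{j+f}(i), \quad
\epsilon_i \coloneqq p^{s(i)/2}\tau^i .
\]
For these $i$, the number $\xi_j(i)$ is nonzero, lies in $(-1,1)$, and is
congruent to $-p^ji/(q+1)$ modulo $\ZZ$. Let $\|i-i'\|$ count the $j$ with
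$0 \leq j < f$ for which $\xi_j(i)$ and $\xi_j(i')$ have opposite signs. Let
$e'(i,i')$ be the least valuation of the coefficient of $\epsilon_{i'}$ in
$r\epsilon_i$, for $r \in R$. This satisfies the triangle inequality.

By Stickelberger's theorem, the Gauss sum of $\tau^{-i}$ over $\FF_{q^2}$ has
valuation $s(i)$. Since $s(-qi) = s(-i) = 2f-s(i)$, it follows that $w\epsilon_i$
is a unit multiple of $\epsilon_{-qi}$. Note that $\xi_j(-qi) = \xi_j(i)$.

The same theorem over $\FF_q$ shows that, for $c \neq 0$, the function
$\psi(cx^{q+1})$ on $\FF_{q^2}^\times$ is $\sum_l g_l\tau^l$, where $l$ runs over
the multiples of $q+1$ and $\val(g_l) = s(l)/2$. So the coefficient of
$\epsilon_{i+l}$ in $u_c\epsilon_i$ has valuation
\begin{equation}\label{carries}
\tfrac12\big(s(i)+s(l)-s(i+l)\big)
= \tfrac12\#\{j \in \ZZ/2f : x_j(i)+x_j(l) \geq 1\}.
\end{equation}
Call these $j$ the \emph{carries}. As $x_j(l) = x_{j+f}(l)$, the sign of $\xi_j$
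changes from $i$ to $i+l$ exactly when one of $j$ and $j+f$ is a carry and the
other is not. Thus the entries of each generator of $G_2$ have valuation at least
$\frac12\|i-i'\|$. This property is preserved by products, so
\[
e'(i,i') \geq \tfrac12\|i-i'\|.
\]

\smallskip
\textbf{Step 2.}
Equality holds here if $i \equiv i' \pmod{q+1}$ and $\|i-i'\| \leq 1$. To see
this, write $x_0(i) = 0.d_0d_1\ldots$ in base $p$, with indices modulo $2f$. The
differences
\[
c_j \coloneqq d_j - d_{j+f} = p\xi_j - \xi_{j+1}
\]
depend only on $i$ modulo $q+1$ and on the signs of the $\xi_j$. Let $l_j$ have
digit $1$ in positions $j$ and $j+f$, and digit $0$ elsewhere. If $d_j$ and
$d_{j+f}$ are at most $p-2$, then adding $l_j$ raises both without a carry. The
element $w$ replaces each pair $(d_j,d_{j+f})$ by $(p-1-d_{j+f},p-1-d_j)$, so two
positive digits can also be lowered together with valuation $0$. Hence
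$e'(i,i') = 0$ whenever $i$ and $i'$ have the same differences $c_j$. This
settles the case $\|i-i'\| = 0$.

Suppose $\|i-i'\| = 1$, and choose $j$ with $\xi_j(i) < 0 < \xi_j(i')$. From $i$
to $i'$, the number $\xi_j$ rises by $1$ and $\xi_{j+f}$ drops by $1$.
\begin{itemize}
\item If $f \geq 2$, then $c_j$ rises by $p$ and $c_{j-1}$ drops by $1$. So
$c_j(i) < 0$ and $c_{j-1}(i) > 1-p$. The moves above can therefore arrange that
$d_{j+f} = p-1$ and $d_j,\, d_{j+f-1} \leq p-2$.
\item If $f = 1$, then $c_j$ rises by $p+1$. The moves above can therefore
arrange that $d_{j+1} = p-1$ and $d_j \leq p-3$.
\end{itemize}
In both cases, adding $l_j$ produces exactly one carry, at $j+f$, and $i+l_j$ has
the same signs as $i'$. So $e'(i,i') \leq \frac12$ by \eqref{carries}.

\smallskip
\textbf{Step 3.}
The signs of the $\xi_j$ record types. Indeed, $X_3$ has the affine model
$z^q+z = y^{q+1}$, on which $T'$ acts by $(y,z) \mapsto (ty,t^{q+1}z)$, up to
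replacing $t$ by $t^q$. The regular differentials $y^{r-1}z^s\,dy$, with
$r \geq 1$, $s \geq 0$ and $r+s < q$, have the weights $i = (r+s)+qs$. These are
exactly the $i$ with $\xi_0(i) < 0$. Replacing $t$ by $t^q$ or by $t^{-1}$
reverses all signs at once. So, as in \parref{cones}, the valuation of $\Phi$ on
the $T'$-eigenline of $H(3)$ indexed by $p^ji$ is $0$ for one sign of $\xi_j(i)$,
and $1$ for the other.

The eigenprojectors of $T_2$, and those of $T'$, are two complete systems of
orthogonal primitive idempotents in $R$. By the Krull--Schmidt theorem, they are
conjugate under $R^\times$. This gives a bijection $a \leftrightarrow i$ which
respects central characters.

For two such idempotents $\pi$ and $\pi'$, the valuation of the ideal
$\pi R\pi'R\pi$ of $\pi R\pi = O$ is invariant under conjugation. Hence
$e_{G_2}(a,b) + e_{G_2}(b,a) = e'(i,i') + e'(i',i)$. Also, each lattice
$\Phi^{-j}H(3) \otimes O$ is stable under $R$, and its image under the projector
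onto $H_a$ is $p^{-h_0(a) - \cdots - h_{j-1}(a)}H_a \otimes O$. The analogous
statement holds for $T'$. So conjugation preserves types, and
$\|a-b\| = \|i-i'\|$. Now \eqref{round-trip} follows from Steps 1 and 2.
\end{proof}

\begin{Corollary}\label{two-coordinates}
Let $n \geq 2$, and let $a,b \in A_n$ agree outside of two coordinates. For the
copy of $G_2$ acting on those coordinates, $e_{G_2}(a,b) \geq \rho(a,b)$, with
equality if $\|a-b\| \leq 1$.
\end{Corollary}

\begin{proof}
If the two coordinates have nonzero sum, then \parref{inductive} reduces this to
\parref{rank-two}. Otherwise it reduces to $H(2)$, where all types agree. The
module $H(2)/p$ is the Steinberg module of $G_2$. It is absolutely simple, so
$e_{G_2} = 0$.
\end{proof}

\begin{Proposition}\label{lower-bound}
If $q > 2$, then $e(a,b) \geq \rho(a,b)$ for all $a,b \in A_n$.
\end{Proposition}

\begin{proof}
The function $\rho$ satisfies the triangle inequality. So by
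\parref{two-coordinates}, it suffices to show that the coordinate copies of $G_2$
generate $G_n$. By induction on $n$, it suffices to move any
$u \in \FF_{q^2}^n$ with $\beta(u,u) = 1$ to a coordinate vector.

If two nonzero coordinates satisfy $u_i^{q+1}+u_j^{q+1} \neq 0$, then by Witt's
theorem an element of $G_2$ makes one of them zero. Suppose that $u$ has at least
two nonzero coordinates and no such pair. Then it has at least three. An element
of $G_2$ multiplies the isotropic vector $(u_i,u_j)$ by a scalar $t$ with
$t^{q+1} \neq 1$, which exists as $q > 2$. Then $u_i$ forms a pair as above with
a third coordinate.
\end{proof}

Call $a \in A_n$ \emph{balanced} if $h_j(a) \geq m$ for all $j \in \ZZ$. This
means that every $h_j(a)$ equals $m$ when $n$ is even, and lies in $\{m,m+1\}$
when $n$ is odd.

\begin{Proposition}\label{moves}
Let $n \geq 2$ and $a \in A_n$.
\begin{enumerate}
\item[(i)] If $b \in A_n$ has the same type as $a$, then $e(a,b) = 0$.
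\item[(ii)] Suppose $a$ is not balanced, and choose $j$ with $h_j(a)$ minimal.
There is a $b \in A_n$ with $e(b,a) \leq \rho(b,a)$ whose type is obtained from
that of $a$ by raising $h_j$ by $1$ and lowering $h_{j+f}$ by $1$, with indices
taken modulo $2f$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (i), the digit arrays of $a$ and $b$ have the same column sums, by
\parref{types}. One is carried to the other by repeatedly moving a unit between
two rows within a column. Each move preserves the type and alters two
coordinates, so \parref{two-coordinates} applies.

For (ii), put $k_l \coloneqq h_l(a)+1$. Then $1 \leq k_j \leq m$, and minimality
gives
\[
\sigma_j = pk_j - k_{j+1} \leq (p-1)m \leq (p-1)(n-3)
\quad\text{and}\quad
\sigma_{j-1} = pk_{j-1} - k_j \geq 1.
\]
By (i), the digits of $a$ may be redistributed within columns. Arrange that
column $j$ vanishes in the first three rows.

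If $f \geq 2$, arrange also that the first entry of column $j-1$ is positive.
Lower that entry by $1$, and put $p-1$ and $1$ in the first two rows of column
$j$. If $f = 1$ and $p > 2$, put $p-1$ and $2$ in the first two rows of column
$j$. In both cases, the resulting $b$ has the required type by \parref{types},
and \parref{two-coordinates} applies.

If $q = 2$, put $1$ in the first three rows of column $j$. Here
$\sigma_j = 3k_j-n \geq 0$ forces $n \geq 6$. By the join in \parref{inductive}
and by \parref{symmetry}, it suffices to find $g \in G_3$ whose two off-diagonal
entries on $H(3) = H_{(1,1,1)} \oplus H_{(2,2,2)}$ have a product of valuation
$1$. On the curve $z^2+z = y^3$, take $g(y,z) = (y+1,z+y+\zeta)$ with
$\zeta^2+\zeta = 1$. Then $g^2 = -1$ on $H(3)$, so $g-1$ has determinant $2$ and
is nilpotent modulo $2$. It is also triangular modulo $2$, since it preserves the
Hodge filtration. Its diagonal entries are therefore even, and the claim follows.
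\end{proof}

\section{Lattices of cycles}\label{sec-lattices}

This Section computes two sublattices of $H(n)$, for both parities of $n$: see
\parref{cone-lattice} and \parref{cycle-lattice}. They are compared in
\parref{compare}.

\subsection{Definitions}\label{lattices}
For $n = 2m+2$, let $N(n) \subseteq H(n)$ be the $W$-span of the primitive parts
of the classes of $m$-cycles. For $n = 2m+3$, a cycle
$Z \in \CH^{m+1}(Y \times X_n)$, with $Y$ a smooth projective variety, induces a
map $Z^* \colon H(n) \to \HH^1(Y)$ and its transpose
$Z_* \colon \HH_1(Y) \to H(n)$. Let $N(n)$ be the sum of the images of all the
$Z_*$. Thus $N(2) = H(2)$ and $N(3) = H(3)$.

These modules are respected by algebraic correspondences, in particular by
$G_n$, by $\kappa$, and by the transpose of $\kappa$. So $N(n)$ contains the
module generated by iterated cones:
\[
M(n) \coloneqq W[G_n] \cdot \kappa^m\big(H(n-2m)\big).
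\]

The module $N(n)$ is stable under $p^{-m}\Phi$ and $p^{n-2-m}\Phi^{-1}$. For $n$
even, both operators fix cycle classes. For $n$ odd, this follows from
$Z^*\Phi = p^m\Phi Z^*$, because $\HH^1(Y)$ is stable under $\Phi$ and
$p\Phi^{-1}$.

\begin{Lemma}\label{largest}
Every submodule of $H(n)$ stable under $p^{-m}\Phi$ and $p^{n-2-m}\Phi^{-1}$ is
contained in $\bigoplus p^{\mu(a)}H_a$.
\end{Lemma}

\begin{proof}
Let $c$ be the valuation of the $a$-component of an element of the submodule.
Apply the $j$-th powers of the two operators, for $0 \leq j \leq f$. By
\eqref{frobenius} and the relation $h_{f-i} = n-2-h_{-i}$, integrality of the
results gives
\[
c + \sum\nolimits_{i=0}^{j-1}(h_i(a) - m) \geq 0
\quad\text{and}\quad
c + \sum\nolimits_{i=1}^{j}(h_{f-i}(a) - m) \geq 0.
\]
Hence $c \geq \mu(a)$.
\end{proof}

\begin{Proposition}\label{cone-lattice}
$M(n) = \bigoplus_{a \in A_n} p^{\lambda(a)}H_a$.
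\end{Proposition}

\begin{proof}
The inclusion $p^{\lambda(a)}H_a \subseteq M(n)$ is proved by induction on
$\sum_{j=0}^{2f-1}(m-h_j(a))^+$. If $a$ is balanced, then by \parref{types} it
has the type of $(b,1,-1,\ldots,1,-1)$ for some $b \in A_{n-2m}$. The eigenline
of the latter lies in $M(n)$ by \parref{cones}. So does $H_a$, by
\parref{moves}(i).

Otherwise, take $j$ and $b$ as in \parref{moves}(ii), with $0 \leq j < 2f$. If
$j < f$, then $\rho(b,a) = 1$ and $\lambda(a) = \lambda(b)+1$. If $j \geq f$,
then $\rho(b,a) = 0$ and $\lambda(a) = \lambda(b)$. In both cases
$\lambda(b) + e(b,a) \leq \lambda(a)$, so the inclusion for $b$ gives the one for
$a$.

Conversely, the image of $\kappa^m$ lies in the sum of the balanced eigenlines,
where $\lambda$ vanishes. Also $\lambda(b) \leq \lambda(a) + \rho(a,b)$ for all
$a$ and $b$. If $q > 2$, then $\bigoplus p^{\lambda(a)}H_a$ is $G_n$-stable by
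\parref{lower-bound}, and so it contains $M(n)$. If $q = 2$, then
$\lambda = \mu$, and it contains $M(n) \subseteq N(n)$ by \parref{largest}.
\end{proof}

The bound of \parref{largest} is attained by algebraic cycles. They are built
from divisors on a product of two curves, by passing through $q$-bics of larger
dimension.

\begin{Proposition}\label{cycle-lattice}
$N(n) = \bigoplus_{a \in A_n} p^{\mu(a)}H_a$.
\end{Proposition}

\begin{proof}
Treat all $n$ of one parity together. Write $N(n) = \bigoplus p^{\nu(a)}H_a$. By
\parref{largest}, it remains to show that $\nu(a) \leq \mu(a)$. Set
\[
y(a) \coloneqq \big(m-h_j(a)\big)_{0 \leq j < f} \in \ZZ^f.
\]
The cone and its transpose give $\nu(a,1,-1) = \nu(a)$, by \parref{cones}, and
clearly $y(a,1,-1) = y(a)$. Together with \parref{moves}(i), this shows that
$\nu(a)$ depends only on $y(a)$, and not on $n$. Write $\nu(y)$ for this value
whenever $y$ occurs as some $y(a)$. The vector $0$ occurs for $n = 2$ and for
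$n=3$, so $\nu(0) = 0$.

Extend any $y \in \ZZ^f$ to a sequence by the rule $y_{j+f} = -y_j$, and set
$P_j(y) \coloneqq y_0 + \cdots + y_{j-1}$. Then $P_{j+f} = P_f - P_j$, so $P_j$
has period $2f$. Put $\mu(y) \coloneqq \max_j P_j(y)$. With this definition,
$\mu(a) = \mu(y(a))$.

\smallskip
\textbf{Step 1.}
\emph{If $y$ occurs and $z \in \{-1,0,1\}^f$, then $y+z$ occurs and}
\[
\nu(y+z) \leq \nu(y) + \mu(z).
\]

By \parref{types}, there are $b,b' \in A_3$ with $z_j = 1-h_j(b)-h_j(b')$ for all
$j$. Let $\Psi \coloneqq p^{-1}\Phi \otimes \Phi$. Then
\[
\Psi^j(H_b \otimes H_{b'}) = p^{-P_j(z)}H_{p^jb} \otimes H_{p^jb'}.
\]
Let $\ell$ be the length of the orbit of $(b,b')$ under multiplication by $p$. It
divides $2f$ and is a period of $z$, so $P_\ell(z) = 0$. Thus $\Psi^\ell$ is a
semilinear automorphism of $H_b \otimes H_{b'}$. As $\kk$ is algebraically
closed, it fixes a generator $x$. Then
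\[
p^{\mu(z)}\big(x + \Psi x + \cdots + \Psi^{\ell-1}x\big) \in H(3) \otimes H(3)
\]
is integral and fixed by $\Psi$, and its $(b,b')$-component has valuation
$\mu(z)$.

The Jacobian $J$ of $X_3$ is supersingular. So by Tate's theorem \cite{WM},
$\operatorname{End}(J) \otimes \ZZ_p$ is the full endomorphism ring of its
Dieudonn\'e module. In other words, the fixed vectors of $\Psi$ are spanned over
$\ZZ_p$ by classes of divisors on $X_3 \times X_3$. Hence some divisor has a
$(b,b')$-component of valuation at most $\mu(z)$. By \parref{inductive}, its
image under the join is a $2$-cycle on $X_6$ with the same property.

Let $a \in A_n$ satisfy $y(a) = y$. The join with this $2$-cycle is a
correspondence from $X_n$ to $X_{n+6}$. By \parref{inductive} again, it shows that
$\nu(b,b',a) \leq \nu(a) + \mu(z)$. Finally,
$h_j(b,b',a) = h_j(b)+h_j(b')+h_j(a)+2$ and $m$ has increased by $3$, so
$y(b,b',a) = y+z$.

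\smallskip
\textbf{Step 2.}
\emph{Every $y \in \ZZ^f$ is a sum of vectors $z^t \in \{-1,0,1\}^f$ with
$\mu(y) = \sum_t \mu(z^t)$.}

Let $P_j(y)$ be largest at $j = j_0$. It is then smallest at $j_0+f$. For each
integer $t$ with $P_{j_0+f}(y) < t \leq P_{j_0}(y)$, let $Q_j^t$ be $1$ if
$P_j(y) \geq t$, and $0$ otherwise. Define $z^t$ by
\[
z^t_j \coloneqq Q^t_{j+1} - Q^t_j \;\;\text{for } j_0 \leq j < j_0+f,
\qquad z^t_{j+f} = -z^t_j \;\;\text{for all } j.
\]
Then $y = \sum_t z^t$. On the interval $j_0 \leq j \leq j_0+f$, the function
$P_j(z^t)$ differs from $Q^t_j$ by a constant, so it is largest at $j_0$ and
smallest at $j_0+f$. Since $P_{j+f} = P_f - P_j$, its global maximum is attained
at $j_0$. Therefore
\[
\mu(y) = P_{j_0}(y) = \sum\nolimits_t P_{j_0}(z^t) = \sum\nolimits_t \mu(z^t).
\]

Starting from $0$, apply Step 1 to each $z^t$ in turn. This gives
$\nu(y) \leq \mu(y)$.
\end{proof}

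\begin{Proposition}\label{compare}
Let $n \geq 4$. Then $M(n) = N(n)$ if and only if $f \leq 2$, or $n = 5$ and
$q = 8$, or $n = 4$ and $q \in \{8,16,32\}$.
\end{Proposition}

\begin{proof}
The equality $\lambda(a) = \mu(a)$ holds exactly when some initial or final
segment of $y(a)$ contains all the positive entries and no negative one. So it
fails exactly when $y(a)$, with its zeros deleted, changes sign at least twice.
This cannot happen if $f \leq 2$.

Let $p = 2$ and $n \in \{4,5\}$, so that $m = 1$. By \parref{types},
$h_j(a) = 0$ implies $h_{j+1}(a) \leq 1$. So in the sequence $1-h_j(a)$, a
positive term is never followed directly by a negative one. This excludes two
sign changes when $f = 3$. If $n = 4$, the sequence is negated by
$j \mapsto j+f$. Then every sign change passes through a zero, and two sign
changes in $y(a)$ force six in a period. This requires $2f \geq 12$.

For the remaining cases, put $\theta_j \coloneqq h_j+1-n/2$. By \parref{types},
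a sequence in $\ZZ + n/2$ with $\theta_{j+f} = -\theta_j$ comes from a type
exactly when $|p\theta_j - \theta_{j+1}| \leq n(p-1)/2$ for all $j$. The
following sequences satisfy this condition:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{case} & (\theta_0,\ldots,\theta_{f-1}) \\ \hline
n \text{ odd},\ (p,n) \neq (2,5),\ f \geq 3 &
(\frac12,-\frac32,\frac12,\ldots,\frac12) \\
(p,n) = (2,5),\ f \geq 4 &
(\frac12,-\frac32,-\frac12,\frac12,\ldots,\frac12) \\
n \text{ even},\ (p,n) \neq (2,4),\ f \geq 3 & (1,-1,1,0,\ldots,0) \\
(p,n) = (2,4),\ f \geq 6 & (1,0,-1,0,1,0,\ldots,0)
\end{array}
\]
The number $m-h_j$ equals $-\theta_j-\frac12$ for $n$ odd and $-\theta_j$ for
$n$ even. So in each case it changes sign twice.
\end{proof}

\subsection{Example}
Let $q = 27$ and $n = 5$. By \parref{types}, the only type with two sign changes
is $(h_0,h_1,h_2) = (2,0,2)$. It has $\lambda = 1$ and $\mu = 0$, and its column
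sums are $(8,0,7)$. There are $15 \cdot 1 \cdot 30$ arrays with these sums, so
$\delta_5 = 450$.

\section{Albanese variety and intermediate Jacobian}\label{sec-albanese}

This Section proves Theorems \parref{thm-iso}, \parref{thm-dieudonne}, and
\parref{thm-even}. The remaining geometric point is that cones over curves
generate the Dieudonn\'e module of $\Alb_\FF$: see \parref{albanese-lattice}.
Until \parref{proof-C}, let $n = 2m+3$ and $X = X_n$.

\subsection{The Fano scheme}\label{fano}
The scheme $\FF$ parameterizes the isotropic subspaces $U \subset V$ of dimension
$m+1$. It is smooth and irreducible of dimension $m+1$. Let $\sS \subset \sS^\perp$
be the subbundles of $V \otimes \sO_\FF$ with fibres $U$ and
$U^\perp \coloneqq \{v : \beta(U,v) = 0\}$. The quotient $V/\sS^\perp$ is the
pullback of $\sS^\vee$ by the $q$-power Frobenius. Hence
$\det\sS^\perp \cong \sO(-q)$, where $\sO(1)$ is the Pl\"ucker line bundle. By
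\cite[\S2.7]{Thesis},
\[
\mathcal{T}_\FF \cong \mathcal{H}\!\mathit{om}(\sS,\sS^\perp/\sS),
\quad\text{so}\quad
\Omega^1_\FF \cong \sS(q-1).
\]
The Pl\"ucker degree of $\FF$ is $\prod_{i=0}^m (q^{2i+2}-1)/(q-1)$, by
\cite[1.15]{Fano}. The hypersurface $X$ has
$(q^{2m+3}+1)(q^{2m+2}-1)/(q^2-1)$ Hermitian points, by \cite[\S2.4]{Thesis}.

For an isotropic Hermitian subspace $\Lambda$, the locus of $U \supseteq \Lambda$
is the Fano scheme attached to $\Lambda^\perp/\Lambda$, with its own Pl\"ucker
polarization. When $\Lambda = x$ is a Hermitian point and $m \geq 1$, this locus
is a divisor $D_x$. When $\dim\Lambda = m$, it is a smooth $q$-bic curve
$C_\Lambda$.

\begin{Proposition}\label{forms}
A global $1$-form on $\FF$ whose pullback to every $C_\Lambda$ vanishes is zero.
\end{Proposition}

\begin{proof}
Use induction on $m$, the case $m = 0$ being trivial. Let $m \geq 1$, and view the
form as a section $\omega$ of $\sS(q-1)$. By induction, its pullback to each
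$D_x$ vanishes. The tangent bundle of $D_x$ is
$\mathcal{H}\!\mathit{om}(\sS/x,\sS^\perp/\sS)$. So along $D_x$, the section
$\omega$ takes values in the line $x$.

By the two formulas in \parref{fano}, the divisor $\sum_x D_x$ has degree
$(q^{2m+3}+1)/(q+1)$ times that of $\FF$. Therefore a section of $\sO(d)$
vanishing on every $D_x$ is zero if $(q+1)d < q^{2m+3}+1$.

Let $\sS_i \subset V \otimes \sO_\FF$ be the subbundle $\phi^{i,*}\sS$, with
fibres $\phi^i(U)$. The identity $\beta(u,\phi(v)) = \beta(v,u)^q$ gives
$\phi(U) \subset U^\perp$. So both $\sS_i$ and $\sS_{i+1}$ lie in
$\phi^{i,*}\sS^\perp$, and taking determinants gives
\[
\phi^{i,*}\sS^\perp/\sS_{i+1} \cong \sO\big(q^{2i+1}(q-1)\big).
\]
Suppose that $\omega$ takes values in $\sS_i$ for some $i \leq m$. Its image in
this quotient is a section of $\sO((q^{2i+1}+1)(q-1))$. That section vanishes on
each $D_x$, because $x \subseteq \phi^{i+1}(U)$ there. Since $m \geq 1$,
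\[
(q^{2i+1}+1)(q^2-1) \leq (q^{2m+1}+1)(q^2-1) < q^{2m+3}+1.
\]
So the section is zero, and $\omega$ takes values in $\sS_{i+1}$.

Thus $\omega$ takes values in $U \cap \phi(U) \cap \cdots \cap \phi^{m+1}(U)$ at
every point $U$. The successive intersections $U$, $U \cap \phi(U), \ldots$
strictly decrease until they become Hermitian. The last one is therefore zero
whenever $U$ lies on no $D_x$. Hence $\omega = 0$.
\end{proof}

\begin{Corollary}\label{albanese-lattice}
The correspondence $\LL$ induces an isomorphism $\HH_1(\FF) \cong M(n)$.
\end{Corollary}

\begin{proof}
Consider the kernel of the restriction map
\[
\HH^1(\FF)/p \to \bigoplus\nolimits_\Lambda \HH^1(C_\Lambda)/p .
\]
It is stable under $\Phi$, which is nilpotent on $\HH^1(\FF)/p$ because
$\Alb_\FF$ is supersingular. If it were nonzero, it would meet the kernel of
$\Phi$, which is $\HH^0(\Alb_\FF,\Omega^1)$. Now $\HH^1(\FF)/p$ embeds in
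$\HH^1_{\mathrm{dR}}(\FF)$, and the regular $1$-forms on a curve embed in its de
Rham cohomology. This would give a nonzero $1$-form on $\FF$ vanishing on every
$C_\Lambda$, contrary to \parref{forms}.

So the restriction map is injective. Dually, the $\HH_1(C_\Lambda)$ generate
$\HH_1(\FF)$. When $\Lambda$ is spanned by the vertices of the $m$ successive
cones, the composite $\HH_1(C_\Lambda) \to H(n)$ is $\kappa^m$. By Witt's
theorem, $G_n$ is transitive on the $\Lambda$. So the image of $\HH_1(\FF)$ is
$M(n)$. Both modules are free of rank $b_{2m+1}(X)$, so the map is an
isomorphism.
\end{proof}

\subsection{Proof of Theorems \ref{thm-iso} and \ref{thm-dieudonne}}\label{proof-AB}
Write $\Ab \coloneqq \Ab_X^{m+1}$. Use the isogeny $\LL_*$ and
\parref{albanese-lattice} to view $\HH_1(\Ab)$ as a lattice in $H(n) \otimes K$
containing $M(n)$. The claim is that $\HH_1(\Ab) = N(n)$.

A cycle $Z \in \CH^{m+1}(Y \times X)$ induces a homomorphism
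$\psi_Z \colon \Alb_Y \to \Ab$. First check that $\HH_1(\psi_Z) = Z_*$. By the
universal property, the transpose of $\LL$ induces a homomorphism
$\gamma \colon \Ab \to \Pic^0_{\FF,\mathrm{red}}$. The composite $\gamma\psi_Z$
is the homomorphism attached to the divisor class $\LL^t \circ Z$ on
$Y \times \FF$. So, identifying $\HH_1(\Pic^0_{\FF,\mathrm{red}})$ with
$\HH^1(\FF)$,
\[
\HH_1(\gamma) \circ \HH_1(\psi_Z) = \LL^* \circ Z_* \colon \HH_1(Y) \to \HH^1(\FF).
\]
The case $Z = \LL$ shows that $\HH_1(\gamma) = \LL^*$ on $H(n) \otimes K$. This
map is bijective, being the transpose of the one in \parref{albanese-lattice}.
Hence $\HH_1(\psi_Z) = Z_*$ for all $Z$, and so
\[
M(n) \subseteq N(n) \subseteq \HH_1(\Ab).
\]

By \parref{lattices}, the lattice $N(n)$ is a Dieudonn\'e module. It therefore
defines a factorization $\Alb_\FF \to B \to \Ab$ of $\LL_*$ with
$\HH_1(B) = N(n)$, and $B \to \Ab$ is bijective on $\kk$-points. Each $\psi_Z$
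lifts to $B$, because the image of $Z_*$ lies in $N(n)$. So the homomorphism
\[
\CH^{m+1}(X)_{\mathrm{alg}} \to \Ab(\kk) = B(\kk)
\]
is regular as a map to $B$. The universal property of $\Ab$ now gives a section
of $B \to \Ab$. Thus $B = \Ab$, which proves the claim.

Theorem \parref{thm-dieudonne} follows from \parref{largest},
\parref{cone-lattice}, and \parref{cycle-lattice}. Theorem \parref{thm-iso} then
follows from \parref{compare}. \qed

\subsection{Proof of Theorem \ref{thm-even}}\label{proof-C}
Let $n = 2m+2$. As $p \nmid q+1$, the module $\HH^{2m}(X_n)$ is the direct sum of
$H(n)$ and the line spanned by the $m$-th power of the hyperplane class. The
class of an $m$-plane projects to a generator of this line, so only $H(n)$
matters.

The $W$-span of $H(n)^{\Phi=p^m}$ contains $N(n)$. It equals $N(n)$ by
\parref{largest} and \parref{cycle-lattice}. The map
$H(n)^{\Phi=p^m} \otimes_{\ZZ_p} W \to H(n)$ is injective, and $W$ is faithfully
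flat over $\ZZ_p$. This gives the first statement.

Every $m$-plane in $X_n$ is Hermitian, by \cite[\S2.4]{Thesis}, and hence is a
$G_n$-translate of an iterated cone over a point. So the primitive parts of the
$m$-planes span $M(n)$. Since cycles span $\HH^{2m}(X_n) \otimes K$, numerical
and homological equivalence agree, and the group of cycles modulo numerical
equivalence, tensored with $W$, embeds in $\HH^{2m}(X_n)$. The index in question
is a power of $p$ by \cite[Theorem 1.1]{Shimada}. Its exponent is therefore the
length $\delta_n$ of $N(n)/M(n)$. Conclude by \parref{compare}. \qed

\section{The Picard scheme}\label{sec-picard}

This Section proves Theorem \parref{thm-picard}. When $q > p$, the Fano scheme
has many locally exact $1$-forms, and these enlarge $\HH^1(\FF,\sO_\FF)$. The
notation of \parref{fano} remains in force, with $m \geq 1$.

\subsection{Locally exact forms}\label{exact}
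Let $x_1,\ldots,x_{m+2} \in V^\vee$. They define sections
\[
\Delta \coloneqq x_1 \wedge \cdots \wedge x_{m+1}
\quad\text{and}\quad
\Delta' \coloneqq x_1 \wedge \cdots \wedge x_m \wedge x_{m+2}
\]
of $\sO(1)$, a section $\eta \coloneqq x_1 \wedge \cdots \wedge x_m$ of
$\wedge^m\sS^\vee = \sS(1)$, and a section
$w \coloneqq x_1 \wedge \cdots \wedge x_{m+2}$ of
$\det(\sS^\perp)^\vee = \sO(q)$. Assume that $\Delta$ and $w$ are nonzero.

Under $\wedge^{m+2}V^\vee \cong \wedge^{m+1}V$, the section $w$ comes from the map
$\wedge^{m+1}V \to \det(V/\sS^\perp)$. This map is the $q$-power Frobenius
pullback of the Pl\"ucker map. Hence $w = s^q$ for a section $s$ of $\sO(1)$.

At a general point $U$, let $u$ span the common kernel of $x_1,\ldots,x_m$ in $U$.
Then $\Delta'/\Delta = x_{m+2}(u)/x_{m+1}(u)$ and
$\eta = \pm u\Delta/x_{m+1}(u)$. A tangent vector moves $u$ to $u + \epsilon u'$,
with $u' \in U^\perp$ also killed by $x_1,\ldots,x_m$. The derivative of
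$\Delta'/\Delta$ along it is $(x_{m+1} \wedge x_{m+2})(u,u')/x_{m+1}(u)^2$. In
terms of $\Omega^1_\FF = \sS(q-1)$, this reads
\begin{equation}\label{derivative}
d(\Delta'/\Delta) = \pm\, w\eta/\Delta^2 .
\end{equation}
Therefore, for every $g \in \HH^0(\FF,\sO(q/p-1))$,
\begin{equation}\label{exact-forms}
\Delta^{p-2}g^p\eta = \pm\big(\Delta g/s^{q/p}\big)^p\,d(\Delta'/\Delta).
\end{equation}
The left side is a global $1$-form, and the right side is exact as a rational
form. The quotient of $\Omega^1_\FF$ by the sheaf $B^1$ of locally exact forms is
torsion-free, so \eqref{exact-forms} is a section of $B^1$. Finally, the
$p$-power Frobenius gives an exact sequence
$0 \to \sO_\FF \to \sO_\FF \to B^1 \to 0$. It yields a semilinear embedding of
$\HH^0(\FF,B^1)$ in $\HH^1(\FF,\sO_\FF)$.

\begin{Proposition}\label{pic-nonreduced}
If $q \notin \{p,4\}$, then $\Pic_\FF$ is nonreduced. For every $q$, the Fano
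surface satisfies $\dim_\kk\HH^1(S,\sO_S) \geq q^6/(480p^2)$.
\end{Proposition}

\begin{proof}
First, the translates of $S$ by the diagonal torus of $\mathbf{GL}_5$ are dense in
$\GG \coloneqq \GG(2,5)$. Indeed, let $u_1,\ldots,u_5 \in \kk^2$ be the columns of
a general $2 \times 5$ matrix. Any four of the tensors $u_i^{(q)} \otimes u_i$ are
linearly independent, since the functions $1,t,t^q,t^{q+1}$ are. So there is a
relation $\sum c_i\,u_i^{(q)} \otimes u_i = 0$ with every $c_i \neq 0$. Scaling
$u_i$ by a $(q+1)$-st root of $c_i$ makes the row space isotropic.

In particular, the torus-invariant ratio of Pl\"ucker coordinates
$p_{12}p_{34}/p_{13}p_{24}$ is not constant on $S$. For general $m$, let
$I \coloneqq \{6,8,\ldots,2m+2\}$. Taking $m-1$ successive cones embeds $S$ in
$\FF$ in such a way that $p_{ijI}$ restricts to $p_{ij}$. If $q \notin \{p,4\}$,
then $q/p \geq 3$, and
\[
p_{12I}^{\,q/p-2}\,p_{34I}
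\quad\text{and}\quad
p_{12I}^{\,q/p-3}\,p_{13I}\,p_{24I}
\]
are linearly independent sections of $\sO_\FF(q/p-1)$ with the same
$T_n$-character. Take them for $g$ in \eqref{exact-forms}, with the $x_i$ chosen
among the coordinates. This shows that some character of $T_n$ occurs twice in
$\HH^1(\FF,\sO_\FF)$. If $\Pic_\FF$ were reduced, then
$\HH^1(\FF,\sO_\FF) = \HH^1(\Alb_\FF,\sO)$ would be a quotient of $\HH^1(\FF)/p$.
But the latter is multiplicity-free, by \parref{albanese-lattice}.

For the bound, let $m = 1$. The sections $\Delta^{p-2}\eta$ span the simple
$\mathbf{GL}_5$-submodule $L$ of $\HH^0(\GG,\sS(p-1))$. Its highest weight is
$(p-1,p-2,0,0,0)$, so it is the part of degree $2p-3$ in
$\kk[x_1,\ldots,x_5]/(x_1^p,\ldots,x_5^p)$. Thus
\[
\dim L = \binom{2p+1}{4} - 5\binom{p+1}{4} \geq \frac{3}{10}p^4.
\]
The space $E \coloneqq \HH^0(\GG,\sO(q/p-1))$ has dimension at least
$(q/p)^6/144$, by Weyl's formula.

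The module $L$ is simple for the Frobenius kernel, so every submodule of
$L \otimes E^{(p)}$ has the form $L \otimes E'^{(p)}$. A product of nonzero
sections is nonzero. Hence multiplication
$L \otimes E^{(p)} \to \HH^0(\GG,\sS(q-1))$ is injective. The weights of the
target have entries between $0$ and $q-1$, so its $T_5$-eigenvectors are
eigenvectors for the whole diagonal torus. By the density above, restriction to
$S$ is injective on it. So $L \otimes E^{(p)}$ embeds in $\HH^0(S,B^1)$, and the
bound follows.
\end{proof}

It remains to treat $q = 4$. The following criterion is an instance of the
relation between closed forms and the Picard scheme found by Oda \cite{Oda}.

\begin{Lemma}\label{criterion}
If the closed global $1$-forms on $S$ span a space of dimension at most
$\dim\Alb_S$, then $\Pic_S$ is smooth.
\end{Lemma}

\begin{proof}
Let $\ell \subset X$ be a Hermitian line. The sum of the curves $C_x$, over the
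Hermitian points $x \in \ell$, is an ample divisor: see
\cite[\S\S2.8 and 4.7]{Thesis}. Its components are supersingular and meet only at
the point $[\ell]$. So it has no nontrivial \'etale $\ZZ/p$-cover. An ample
divisor has connected preimage in every connected finite \'etale cover, so $S$
has no such cover either. Thus Frobenius is nilpotent on $\HH^1(S,\sO_S)$.

Set $\mathbf{D}(Y) \coloneqq \varinjlim_r \HH^1(Y,W_r\sO_Y)$, with transition
maps given by Verschiebung. By the above, Frobenius is locally nilpotent on
$\mathbf{D}(S)$. Verschiebung is locally nilpotent on $\mathbf{D}(Y)$, with kernel
$\HH^1(Y,\sO_Y)$. So $\mathbf{D}(\Alb_S)$ is a submodule of $\mathbf{D}(S)$, and it
is a proper one if $\Pic_S$ is not smooth.

As $\Alb_S$ is supersingular, $\mathbf{D}(\Alb_S) = \HH^1(S) \otimes K/W$.
Frobenius is surjective on this module, with kernel of length $\dim\Alb_S$. So if
$\Pic_S$ is not smooth, the snake lemma shows that the kernel of Frobenius on
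$\mathbf{D}(S)$ has length greater than $\dim\Alb_S$. But Serre's exact sequence
\[
0 \to W_r\sO_S \to W_r\sO_S \to B_r\Omega^1_S \to 0
\]
from \cite[\S7]{Serre} identifies the kernel of Frobenius on $\HH^1(S,W_r\sO_S)$
with $\HH^0(S,B_r\Omega^1_S)$, which consists of closed forms.
\end{proof}

\begin{Proposition}\label{pic-four}
If $q = 4$, then $\Pic_S$ is smooth.
\end{Proposition}

\begin{proof}
Here $\dim\Alb_S = 102$. By \parref{criterion}, it suffices to show that
$h^0(S,\Omega^1_S) \leq 176$ and that $d$ has rank at least $74$ on global
$1$-forms.

\smallskip
\textbf{Step 1.}
Let $\mathbf{Fl}$ be the variety of flags $\sL \subset \sS \subset V$ of ranks $1$
and $2$, and set $\sO(a,b) \coloneqq \sL^{-a} \otimes (\sS/\sL)^{-b}$. The
universal line $\LL \subset \mathbf{Fl}$ is cut out in three stages:
\begin{itemize}
\item the equation $\beta(\sL,\sS) = 0$ defines the $\PP^2$-bundle $P = \PP\sE$
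over $X$, where $\sE \coloneqq \sL^\perp/\sL$ has determinant $\sO_X(-3)$;
\item the equation $\beta(\sS,\sL) = 0$ defines a divisor $D \subset P$ of class
$\sO(1,4)$; and
\item $\LL$ is a divisor in $D$ of class $\sO(0,5)$.
\end{itemize}
The sheaf $\Omega^1_S = \sS^\vee(2)$ is the direct image of $\sO_\LL(3,2)$. The
sheaf $\sO_P(2,-2)$ is acyclic, and $\HH^1(P,\sO(3,-3)) = 0$. The divisor
sequences therefore give
\begin{align*}
h^0(S,\Omega^1_S)
&\leq h^0(D,\sO(3,2)) + h^1(D,\sO(3,-3)) \\
&\leq h^0(P,\sO(3,2)) + h^2(P,\sO(2,-7)).
\end{align*}

\smallskip
\textbf{Step 2.}
The group $\HH^2(P,\sO(2,-7)) = \HH^0(X,\Div^4(\sE)(-1))$ vanishes. Here $\Div$
denotes divided powers. On a line $\PP U \subset X$, the bundle $\sE$ has the
subbundle $U^\perp/\sL \cong \sO(1) \oplus \sO$, with quotient $\sO(-4)$. For
degree reasons, a section of $\Div^4(\sE)(-1)$ takes values in
$\Div^4(U^\perp/\sL)$ along this line.

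A general point $x \in X$ lies on $q+1$ lines, by \cite[\S4.7]{Thesis}. Two of
them give distinct planes $U^\perp/x$ in $\sE_x$, and these meet in the line
spanned by $\phi(x)$. So away from the finitely many Hermitian points, the
section lies in $(\phi^*\sL)^{4}(-1) = \sO_X(-65)$. It is therefore zero.

\smallskip
\textbf{Step 3.}
The Koszul resolution of $P$ in $\mathbf{Fl}$ gives
\[
0 \to \sO(-6,1) \to \sS \otimes \sO(-1,2) \to \sO(3,2) \to \sO_P(3,2) \to 0.
\]
By Weyl's formula, $h^0(\mathbf{Fl},\sO(3,2)) = 175$. Pushing forward to $\GG$
gives
\[
\HH^1(\mathbf{Fl},\sS \otimes \sO(-1,2)) = \HH^0(\GG,\sS \otimes \sS^\vee) = \kk.
\]
Pushing forward to $\PP^4$ gives
$\HH^2(\mathbf{Fl},\sO(-6,1)) = \HH^2(\PP^4,\Omega^1(-5)) = 0$. Hence
$h^0(S,\Omega^1_S) \leq 176$.

\smallskip
\textbf{Step 4.}
Use the notation of \parref{exact} with general $x_1,x_2,x_3 \in V^\vee$. Set
$t \coloneqq (x_1 \wedge x_3)/\Delta$ and $t' \coloneqq (x_2 \wedge x_3)/\Delta$.
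By \eqref{derivative}, $dt = wx_1/\Delta^2$ and $dt' = wx_2/\Delta^2$. So
\[
\omega \coloneqq (\Delta^4/w)\,t\,dt' = \Delta \cdot (x_1 \wedge x_3) \cdot x_2
\]
is a global $1$-form. The function $\Delta^4/w$ is a fourth power, so
\[
d\omega = (\Delta^4/w)\,dt \wedge dt' = \Delta w.
\]
On the variety of flags of ranks $2$ and $3$ in $V$, the products $\Delta w$ span
the simple $\mathbf{SL}_5$-module of highest weight $\varpi_2+\varpi_3$. This has
dimension $74$ in characteristic $2$, see \cite{Lubeck}, and it remains simple
for $\mathrm{SU}_5(4)$, by \cite{Steinberg}. Its restriction to $S$ is nonzero,
and hence injective. So $d$ has rank at least $74$.
\end{proof}

Propositions \parref{pic-nonreduced} and \parref{pic-four}, together with the
case $q = p$ from \cite[\S4.7]{Thesis}, prove Theorem \parref{thm-picard}.

\begin{thebibliography}{EGS15}

\bibitem[BS00]{BS}
M.~Bardoe and P.~Sin, \emph{The permutation modules for
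$\mathrm{GL}(n+1,\mathbf{F}_q)$ acting on $\mathbf{P}^n(\mathbf{F}_q)$ and
$\mathbf{F}_q^{n+1}$}, J. London Math. Soc. (2) \textbf{61} (2000), 58--80.

\bibitem[Che22]{Thesis}
R.~Cheng, \emph{Geometry of $q$-bic hypersurfaces}, Ph.D. thesis, Columbia
University, 2022, arXiv:2205.05273.

\bibitem[Che23]{Fano}
R.~Cheng, \emph{$q$-bic hypersurfaces and their Fano schemes}, arXiv:2307.06160.

\bibitem[Che24]{Threefolds}
R.~Cheng, \emph{$q$-bic threefolds and their surface of lines}, arXiv:2402.09884.

\bibitem[CG72]{CG}
C.~H. Clemens and P.~A. Griffiths, \emph{The intermediate Jacobian of the cubic
threefold}, Ann. of Math. (2) \textbf{95} (1972), 281--356.

\bibitem[Dum95]{Dummigan}
N.~Dummigan, \emph{The determinants of certain Mordell--Weil lattices}, Amer. J.
Math. \textbf{117} (1995), 1409--1429.

\bibitem[DT99]{DT}
N.~Dummigan and P.~H. Tiep, \emph{Lower bounds for the minima of certain
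symplectic and unitary group lattices}, Amer. J. Math. \textbf{121} (1999),
889--918.

\bibitem[EGS15]{EGS}
M.~Emerton, T.~Gee, and D.~Savitt, \emph{Lattices in the cohomology of Shimura
curves}, Invent. Math. \textbf{200} (2015), 1--96.

\bibitem[G\'er77]{Gerardin}
P.~G\'erardin, \emph{Weil representations associated to finite fields}, J.
Algebra \textbf{46} (1977), 54--101.

\bibitem[Gro85]{Gros}
M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de
Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

\bibitem[Gro90]{Gross}
B.~H. Gross, \emph{Group representations and lattices}, J. Amer. Math. Soc.
\textbf{3} (1990), 929--960.

\bibitem[HJ90]{HJ}
B.~Haastert and J.~C. Jantzen, \emph{Filtrations of the discrete series of
$\mathrm{SL}_2(q)$ via crystalline cohomology}, J. Algebra \textbf{132} (1990),
77--103.

\bibitem[Har26]{Harashita}
S.~Harashita, \emph{An explicit form of the standard conjecture of Hodge type for
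Hermitian varieties, with $p$-adic applications}, arXiv:2610.01731.

\bibitem[Ill79]{Illusie}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem[L\"ub01]{Lubeck}
F.~L\"ubeck, \emph{Small degree representations of finite Chevalley groups in
defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem[Oda69]{Oda}
T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

\bibitem[Ser58]{Serre}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico
City, 1958, 24--53.

\bibitem[Shi01]{Shimada}
I.~Shimada, \emph{Lattices of algebraic cycles on Fermat varieties in positive
characteristics}, Proc. London Math. Soc. (3) \textbf{82} (2001), 131--172.

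\bibitem[SK79]{SK}
T.~Shioda and T.~Katsura, \emph{On Fermat varieties}, Tohoku Math. J. (2)
\textbf{31} (1979), 97--115.

\bibitem[Ste63]{Steinberg}
R.~Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J.
\textbf{22} (1963), 33--56.

\bibitem[WM71]{WM}
W.~C. Waterhouse and J.~S. Milne, \emph{Abelian varieties over finite fields},
Proc. Sympos. Pure Math. \textbf{20}, Amer. Math. Soc., 1971, 53--64.

\end{thebibliography}

\end{document}
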